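\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathsf R}
\newcommand{\K}{\mathsf K}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HH}{\mathsf H}
\newcommand{\sA}{\mathsf A}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\aj}{\operatorname{aj}}
\newcommand{\PR}{\operatorname{PR}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\title{Non-vanishing of generalized product cycles\\ on the moduli of curves of compact type}
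\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Drakengren, Feusi, Holmes, Iribar L\'opez, Nesterov, Oprea, Pandharipande, Schmitt, and Sun used product cycles on powers of the universal abelian variety to define classes $\Delta_{g,s}\in\R^{g-1+s}(\Mct_{g,2s})$. They conjectured that these classes belong to the Gorenstein kernel and that, for $g\geq2$, only finitely many vanish. We prove the conjecture and determine the exceptions: $\Delta_{g,s}=0$ exactly when $g+s\leq5$ or $(g,s)=(7,0)$. For $g\geq 3$, none of the nonzero classes is obtained by gluing kernel classes of smaller genus. We also give a non-vanishing criterion for arbitrary Abel-Jacobi maps.

The main construction is a compactly supported class on $\A_g$ with coefficients in the local system of highest weight $(s,s)$. For $g\geq3$, its intersection with the product cycle is given by a closed formula, which vanishes exactly when there is no nonzero cusp form of weight $2g+2s$.
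\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Gorenstein kernel}
Let $\Mct_{g,n}$ be the moduli space of complex $n$-pointed curves of compact type of genus $g\geq2$. Chow and cohomology groups will have rational coefficients. The tautological ring $\R^*(\Mct_{g,n})\subset\CH^*(\Mct_{g,n})$ carries the $\lambda_g$-pairing
$$(\alpha,\beta)\mapsto\int_{\Mbar_{g,n}}\overline\alpha\cdot\overline\beta\cdot\lambda_g\,,$$
where the bars denote arbitrary extensions. The radical $\K_{g,n}$ of the pairing is the \emph{Gorenstein kernel}.

Petersen \cite{Pet} found the first nonzero kernel, in genus $2$ with $8$ markings. Canning, Larson, and Schmitt \cite{CLS} proved that $\K_{g,n}\neq0$ for $2g+n\geq12$ and that $\K_{g,n}=0$ for $2g+n\leq10$. Their non-vanishing result is propagated from the five cases with $2g+n=12$.

To separate the classes inherited from smaller genus, let $\K^{\mathrm{gl}}_{g,n}\subset\K_{g,n}$ be the span of the images of all gluing maps
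$$\xi_*:\K_{g_1,n_1+1}\otimes\R^*(\Mct_{g_2,n_2+1})\to\K_{g,n}\,,\qquad g_1,g_2\geq1\,.$$

\subsection{Generalized product cycles}
Let $\X_g^s\to\A_g$ be the $s$-fold fiber product of the universal principally polarized abelian variety. Multiplying by an elliptic curve, with all $s$ points at its origin, gives a proper map
$$\PR_{g,s}=\A_1\times\X_{g-1}^s\to\X_g^s\,.$$
Its tautological projection was computed in \cite{CMOP} for $s=0$ and in \cite[Theorem 12]{CDF} in general:
\begin{equation}\label{tautPR}
\mathsf{taut}^s([\PR_{g,s}])=\nu_g\,\lambda_{g-1}\cdot w_{g,s}\,,\qquad \nu_g=\frac{g}{6|B_{2g}|}\,.
\end{equation}
Here, $w_{g,s}$ is a normalized determinant of theta and Poincar\'e classes. Let
$$D_{g,s}=[\PR_{g,s}]-\mathsf{taut}^s([\PR_{g,s}])\in\CH^{g-1+s}(\X_g^s)\,.$$

An integer $s\times n$ matrix $\sA=(a_{ij})$ with vanishing row sums defines a proper Abel-Jacobi map $\aj_\sA:\Mct_{g,n}\to\X_g^s$ through the line bundles $\mathcal O_C(\sum_ja_{ij}p_j)$. The class
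$$\Delta_{g,\sA}=\aj_\sA^*D_{g,s}$$
is tautological by \cite[Theorem 51]{CDF}. When $n=2s$ and the line bundles are $\mathcal O_C(p_{2i-1}-p_{2i})$, we write $\Delta_{g,s}$.

Conjecture 19 of \cite{CDF} asserts that $\Delta_{g,s}\in\K_{g,2s}$, and that $\Delta_{g,s}\neq0$ with finitely many exceptions. Membership in the kernel was proven in \cite{COP,CDF} for $s\leq1$, and for $s=2$ and $g\leq4$. Non-vanishing was established there by computer for $(6,0)$, $(5,1)$, and $(4,2)$. On $\A_g$ itself, $D_{g,0}$ was also shown to be nonzero for $g=12$ and for even $g\geq16$ by Iribar L\'opez \cite{IL}. See \cite{GGI} for the connection with modular forms.

\subsection{Results}
Our first result settles the conjecture and lists the exceptions.

\begin{thm}\label{main}
Let $g\geq2$ and $s\geq0$. Then $\Delta_{g,s}\in\K_{g,2s}$, and
$$\Delta_{g,s}\neq0\quad\Longleftrightarrow\quad g+s\geq6\ \text{ and }\ (g,s)\neq(7,0)\,.$$
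\end{thm}

In particular, product cycles give nonzero kernel classes in all five cases with $2g+n=12$. The cases $\Mct_{3,6}$ and $\Mct_{2,8}$ were beyond the computations of \cite{CDF}.

Non-vanishing holds for general matrices. If $\sA$ has rank $s$, call an $s$-element set $I$ of columns a \emph{basis} if the minor $\sA_I$ is nonzero, and let
$$d(\sA)=\max\{\,|I\smallsetminus J|\ :\ I,J\text{ bases}\,\}\,.$$
Since the columns sum to zero, $d(\sA)\geq1$ whenever $s\geq1$. The matrix defining $\Delta_{g,s}$ has $d=s$.

\begin{thm}\label{general}
Suppose $\sA$ has rank $s$, $g+d(\sA)\geq6$, and $(g,s)\neq(7,0)$.
\begin{itemize}
\item[\emph{(i)}] The class $\Delta_{g,\sA}$ is nonzero in $\HH^*(\Mct_{g,n})$.
\item[\emph{(ii)}] If $g\geq3$, then $\Delta_{g,\sA}\notin\K^{\mathrm{gl}}_{g,n}$.
\end{itemize}
\end{thm}

Thus every genus contributes kernel classes which do not arise by gluing. For $g\geq5$ and $s\geq1$, the theorem applies to every matrix of rank $s$.

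The same geometry gives membership in the kernel for all matrices, which is part (P1) of \cite[Speculation 53]{CDF}.

\begin{thm}\label{member}
For every $\sA$, we have $\lambda_g\cdot\overline\Delta_{g,\sA}=0$ in $\HH^*(\Mbar_{g,n})$. Hence $\Delta_{g,\sA}\in\K_{g,n}$.
\end{thm}

\begin{cor}\label{corollary}
Let $g\geq2$.
\begin{itemize}
\item[\emph{(i)}] If $g+s\geq6$ and $(g,s)\neq(7,0)$, then $[\PR_{g,s}]\in\CH^*(\X_g^s)$ is not tautological.
\item[\emph{(ii)}] If $g\geq3$, and $g+s=6$ or $g+s\geq8$, then $\K_{g,2s}$ contains the irreducible $S_{2s}$-representation of shape $(2^s)$ in codimension $g-1+s$.
\end{itemize}
\end{cor}

\subsection{The method}
A class in the Gorenstein kernel cannot be detected by $\lambda_g$, so another evaluation is needed. We start with $\lambda_{g-1}$ on the second factor of $\Abar_1\times\A_{g-1}$. The resulting class meets the torus rank $1$ boundary of $\A_g$. We show that the intersection is divisible by the normal class of the boundary, also with coefficients in a local system, and subtract the pushforward of the quotient. The corrected class has compact support in $\A_g$. Its product with the product cycle is an explicit multiple of $\lambda_g\lambda_{g-1}\lambda_{g-2}$, which is nonzero on the Torelli locus.

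Correcting a Hodge class by boundary terms is also Pixton's strategy for $\mathcal M_{25}$ in \cite{Pix}, where the corrections are found by computer. Product cycles on the torus rank $1$ locus were studied by Feusi, Iribar L\'opez, and Nesterov, see \cite[Theorem 10]{CDF}. Genus $2$ requires a separate argument. The relevant class there is the one behind Petersen's theorem \cite{Pet}, and we include a short proof of its non-vanishing.

We do not prove the homomorphism conjecture \cite[Conjecture 8]{CDF}, and we do not address whether the classes $\Delta_{g,\sA}$ generate the Gorenstein kernels. For $g\leq4$, no converse to Theorem \ref{general} is claimed for general $\sA$. The finitely many vanishings in Theorem \ref{main} rest on \cite{CLS,COP}. The non-vanishing results use no computer calculations.

\section{Product cycles with coefficients}\label{sec:coeff}

\subsection{Overview}
We decompose the cohomology class of $D_{g,s}$ into classes on $\A_g$ with irreducible coefficients. We then fix conventions for compactly supported cohomology.

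\subsection{Representations}
Let $(V,\omega)$ be a symplectic space of dimension $2g$, identified with its dual, and put $h=g-1$. Let $P_s$ be the space of polynomials in $(x,y)\in V\times V$ which are homogeneous of degree $s$ in $x\wedge y$. It is the irreducible $\GL(V)$-representation of shape $(s,s)$. By the Borel-Weil theorem for the isotropic Grassmannian,
$$\V_s=P_s/\omega(x,y)P_{s-1}$$
is the irreducible $\Sp(V)$-representation of highest weight $(s,s)$. Hence $P_s\cong\bigoplus_{j=0}^s\V_j$. The same symbols will denote the associated local systems on $\A_g$.

For a symplectic subspace $W\subset V$, let $p_W(x,y)=\omega(x_W,y_W)$, where $x_W$ is the orthogonal projection. In $\V_1$, we have
\begin{equation}\label{perp}
p_W+p_{W^\perp}=0\,.
\end{equation}
Now let $W$ be a plane. Its $\Sp(V)$-orbit is dense in the Grassmannian, so $p_W^s$ generates $P_s$ under $\Sp(V)$. By the first fundamental theorem of invariant theory and \eqref{perp}, the invariants of $\Sp(W)\times\Sp(W^\perp)$ in $\V_s$ are spanned by $p_W^s$. We normalize the invariant bilinear form on $\V_s$ by $\langle p_W^s,p_W^s\rangle=1$.

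\begin{lem}\label{moments}
Let $W\perp W'$ be symplectic planes, and write $p=p_W$, $p'=p_{W'}$. Then
$$\langle p'^{\,s},\,p^ip'^{\,s-i}\rangle=(-1)^im_i\,,\qquad m_i=\frac{(i+1)!}{2h(2h+1)\cdots(2h+i-1)}\,.$$
\end{lem}

\begin{proof}
We may average $p^i$ over the compact form of $\Sp(W'^\perp)$. The average is a constant times $p_{W'^\perp}^i=(-p')^i$. Identify $W'^\perp\otimes\mathbb C$ with the quaternionic space $\mathbb H^h$, and evaluate at $(x,y)=(v,v\mathbf j)$ for a unit vector $v$. The constant is then the mean of $|v_1|^{2i}$ over $S^{4h-1}$. Since $|v_1|^2$ has the beta distribution with parameters $(2,2h-2)$, the mean is $m_i$.
\end{proof}

\subsection{The decomposition of $D_{g,s}$}
Let $k:\A_1\times\A_h\to\A_g$ be the product map. The elliptic factor determines a plane $W$, and hence a flat section $p^j$ of $k^*\V_j$. Define classes $z_j\in\HH^{2g-2}(\A_g,\V_j)$ by
$$z_0=k_*(1)-\nu_g\lambda_{g-1}\,,\qquad z_j=k_*(p^j)\quad(j\geq1)\,.$$

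The eigenspaces of the multiplication maps give a decomposition
$$\HH^*(\X_g^s)=\HH^*\big(\A_g,\wedge^*(V\otimes\Q^s)\big)\,,$$
see \cite{DM}. It is induced by flat translation-invariant forms, and is compatible with products and base change. For a symplectic basis $e,f$ of $W$, the class $[\PR_{g,s}]$ equals $k_*(\prod_{i=1}^se_i\wedge f_i)$. There is a $\GL(V)$-equivariant embedding
$$\varphi:P_s\to\wedge^{2s}(V\otimes\Q^s)\,,\qquad\varphi(p^s)=\prod_{i=1}^se_i\wedge f_i\,.$$
Since $p^s$ generates $P_s$, its component in $\V_j$ is a nonzero multiple of $p^j$ for each $j\leq s$. The invariant component of $\varphi(p^s)$ is $w_{g,s}$ by \cite[Proposition 47]{CDF}. Therefore, by \eqref{tautPR},
\begin{equation}\label{decomp}
D_{g,s}=\sum_{j=0}^s\varphi_j(z_j)\in\HH^*(\X_g^s)\,,
\end{equation}
where $\varphi_j$ is a nonzero multiple of the restriction of $\varphi$ to $\V_j$.

\subsection{Compact supports and weights}
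We Tate twist all coefficient systems to have weight $0$. For a nonsingular Deligne-Mumford stack $U$, the group $\HH_c^m(U,\V)$ has weights at most $m$. We write $x\equiv y$ if $x-y$ has weight less than $m$. The following facts are standard \cite{Del,Sai}.
\begin{itemize}
\item[(W1)] The relation $\equiv$ is preserved by proper pullbacks, Gysin maps, and products with algebraic classes.
\item[(W2)] For constant coefficients, $x\equiv y$ if and only if $x$ and $y$ have the same image in the cohomology of a nonsingular compactification.
\item[(W3)] Let $\jmath:U\to Y$ be the complement of a nonsingular divisor $\partial$. A class in $\HH_c^m(U,\V)$ is $\equiv0$ if its image in $\HH_c^m(Y,\jmath_*\V)$ is $\equiv0$.
\end{itemize}
For (W3), note that $\jmath_*\V$ is the intermediate extension and is therefore pure. The kernel of the map comes from $\HH_c^{m-1}(\partial,\jmath_*\V)$, which has weights less than $m$.

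The class $\lambda_g$ vanishes on every boundary divisor of a nonsingular toroidal compactification $\Abar_g$, see \cite{CMOP}. By \cite[Proposition 8.2.7]{Del}, it has a lift
$$u_g\in\HH_c^{2g}(\A_g)\,,$$
unique up to $\equiv$. The restriction of $u_g$ to $\A_{g_1}\times\A_{g_2}$ is $\equiv u_{g_1}\otimes u_{g_2}$, and $\Tor^*u_g$ maps to $\lambda_g$ on $\Mbar_g$. Recall that $\lambda_g=0$ in $\HH^*(\A_g)$.

Gysin maps of immersions are defined for arbitrary coefficient sheaves by cup product with the Thom class. The projection formula and the excess intersection formula for clean intersections hold in this generality.

\section{The torus rank $1$ boundary}\label{sec:boundary}

\subsection{Overview}
We study the zero section of the boundary, with coefficient $p^s$, using invariant differential forms. Theorem \ref{member} follows directly.

\subsection{Geometry}
Let $\jmath:\A_g\to\Y_g$ be Mumford's partial compactification by degenerations of torus rank $1$, with boundary $\partial_g$, see \cite{Mum}. In particular, $\Y_1=\Abar_1$. The choice of a generator of the character group of the torus gives an \'etale double cover
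$$i:\X_h\to\partial_g\subset\Y_g\,,\qquad i^*[\partial_g]=-2\theta\,.$$
The class of the zero section of $\X_h$ is $[0]=\theta^h/h!$.

For $g=g_1+g_2$, the product map extends to a finite unramified map
$$\mathcal P_{g_1,g_2}=(\Y_{g_1}\times\Y_{g_2})\smallsetminus(\partial_{g_1}\times\partial_{g_2})\to\Y_g\,.$$
It is transverse to $\partial_g$ and has normal bundle $\mathbb E_{g_1}^\vee\boxtimes\mathbb E_{g_2}^\vee$. In period coordinates, its branches are given by the vanishing of off-diagonal entries. The intersections used below are therefore clean. We continue to write $k$ when $(g_1,g_2)=(1,h)$.

The class $t=\lambda_1\in\HH^2(\Abar_1)$ has degree $1/24$. The fiber product of $i$ with $k|_{\Abar_1\times\A_h}$ is the zero section $\A_h\to\X_h$. Hence, with coefficients in $\jmath_*\V_s$,
\begin{equation}\label{cusp}
i^*k_*(p^s\,u_h)=[0]\,p^s\,u_h\,,\qquad k_*(p^s\,t\,u_h)=\frac1{24}\,i_*([0]\,p^s\,u_h)\,.
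\end{equation}

\subsection{Invariant forms}
Write $V=W\oplus H$, where $W$ has the symplectic basis $e,f$, and $e$ spans the isotropic line of the boundary. Let $N$ be the logarithm of the local monodromy, a root vector of $\Sp(W)$. Then $i^*\jmath_*\V_s$ is the local system of invariants $\V_s^N$, and $i^!\jmath_*\V_s[2]$ is the local system of coinvariants $(\V_s)_N$. The Gysin map $i_*$ factors through the natural map
\begin{equation}\label{gysin}
\V_s^N\to(\V_s)_N\,.
\end{equation}

Both local systems come from representations $M$ of $\Sp(H)\ltimes H$. A vector $\zeta\in H$ acts through
$$E_\zeta(x)=\omega(\zeta,x)e+\omega(e,x)\zeta\,.$$
The complex $\wedge^*H^\vee\otimes M$, with differential $\nabla=E_{d\zeta}$, computes the cohomology of a fiber of $\X_h\to\A_h$. Its $\Sp(H)$-invariants form a subcomplex of the de Rham complex of $M$ on $\X_h$. The class $\theta$ is represented by the form $\frac12\omega(d\zeta,d\zeta)$.

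Write $x=x_1e+x_2f+x_H$, and similarly for $y$, so that $p=x_1y_2-x_2y_1$. Put
$$\alpha=\omega(d\zeta,x_H)\,,\quad\beta=\omega(d\zeta,y_H)\,,\quad\rho=\alpha\wedge\beta\,,\quad q_a=y_a\alpha-x_a\beta\quad(a=1,2)\,.$$
We have $\nabla x_1=\alpha$, $\nabla y_1=\beta$, $\nabla x_2=\nabla y_2=0$, $\nabla\alpha=-2x_2\theta$, and $\nabla\beta=-2y_2\theta$. Consequently,
\begin{equation}\label{rules}
\begin{gathered}
\nabla p=q_2\,,\qquad\nabla\rho=2\theta q_2\,,\qquad\nabla q_1=2\theta p-2\rho\,,\\
q_2\,\rho=0\,,\qquad q_2\,q_1=-p\rho\,,\qquad\rho\,\theta^{h-1}=\frac1h\,p_H\,\theta^h=-\frac1h\,p\,\theta^h\,.
\end{gathered}
\end{equation}

\begin{lem}\label{delta}
Let $\mathbb W$ be an algebraic representation of $\Sp(V)$, and let $w\in\mathbb W$ be fixed by $\Sp(W)\times\Sp(H)$. Then $[0]\,w\in\HH^{2h}(\X_h,\mathbb W^N)$ is represented by the form $w\,\theta^h/h!$.
\end{lem}

\begin{proof}
Grade $\mathbb W$ by the diagonal torus of $\Sp(W)$, so that $E_\zeta$ has degree $1$ and $N$ has degree $2$. Then $\mathbb W^N$ lies in degrees $a\geq0$, and $w$ has degree $0$.

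Pullback by multiplication by $2$ on $\X_h$, combined with scaling by $2^{-a}$ in degree $a$, acts on $\HH^*(\X_h,\mathbb W^N)$ and on the Leray spectral sequence. Its eigenvalues on the $q$th cohomology of a fiber have the form $2^{q-a}$. The value $2^{2h}$ occurs only for $q=2h$. Hence the $2^{2h}$-eigenspace of $\HH^{2h}(\X_h,\mathbb W^N)$ injects into the cohomology of a fiber.

The form $w\,\theta^h/h!$ lies in this eigenspace. So does $[0]\,w$, because it is fixed by the corresponding trace map. On a fiber, both classes give the image of $w$ in the $H$-coinvariants.
\end{proof}

\begin{lem}\label{forms}
The class $[0]\,p^s\in\HH^{2h}(\X_h,\V_s^N)$ has the following properties.
\begin{itemize}
\item[\emph{(i)}] If $s\geq1$, its image under \eqref{gysin} is zero.
\item[\emph{(ii)}] If $h\geq2$, it equals $\theta\cdot b_s$, where $b_s$ is the closed $\V_s^N$-valued form
$$b_s=\frac{2}{(2h+s)\,(h-1)!}\Big(p^s\theta^{h-1}-\frac s2\,p^{s-1}\rho\,\theta^{h-2}\Big)\,.$$
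\end{itemize}
\end{lem}

\begin{proof}
We use the representative of Lemma \ref{delta}. By \eqref{rules},
$$\nabla(p^{s-1}q_1\theta^{h-1})=\big(2\theta p^s-(s+1)p^{s-1}\rho\big)\theta^{h-1}=\Big(2+\frac{s+1}h\Big)p^s\theta^h\,,$$
which proves (i). The coefficients of $b_s$ are polynomials in $p,x_H,y_H$, so they are killed by $N$. The identities $\nabla b_s=0$ and $\theta b_s=p^s\theta^h/h!$ follow from \eqref{rules}.
\end{proof}

\begin{prop}\label{lambda}
Let $g\geq2$. For $s\geq1$, we have $k_*(p^s\,t\,u_h)=0$ in $\HH_c^*(\Y_g,\jmath_*\V_s)$. For $s=0$,
$$\varepsilon_g:=k_*(t\,u_h)\equiv\nu_g\,\lambda_{g-1}\,u_g\,.$$
\end{prop}

\begin{proof}
The first claim follows from \eqref{cusp} and Lemma \ref{forms}(i).

By a theorem of Ekedahl and van der Geer \cite{EvdG}, the class $\lambda_g\in\CH^g(\Y_g)$ is a nonzero multiple of $i_*[0]$. The class $\lambda_{g-1}$ annihilates cycles on $\Abar_g$ supported in torus rank at least $2$, since the Hodge bundle there has a trivial quotient of rank $2$ after an alteration. By \eqref{cusp}, the image of $\varepsilon_g$ in $\HH^*(\Abar_g)$ is therefore a multiple of $\lambda_g\lambda_{g-1}$. That image is $\lambda_g\cdot[\overline{\A_1\times\A_h}]$, so the multiple is $\nu_g$ by the case $s=0$ of \eqref{tautPR}.
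\end{proof}

\subsection{Proof of Theorem \ref{member}}
By the projection formula, the image of $u_g\cdot k_*(p^j)$ in $\HH_c^*(\Y_g,\jmath_*\V_j)$ is $\equiv k_*(p^j\,t\,u_h)$. Proposition \ref{lambda} and (W3) give $u_g\cdot z_j\equiv0$ for all $j\geq0$. Hence $u_g\cdot D_{g,s}\equiv0$ in $\HH_c^*(\X_g^s)$ by \eqref{decomp}. We pull back by the proper map $\aj_\sA$ and apply (W2) to $\Mbar_{g,n}$. \qed

\section{Detecting classes}\label{sec:detect}

\subsection{Overview}
The goal of this section is the following result.

\begin{thm}\label{detect}
Suppose either that $g\geq3$ and $g+s\in\{6,8,9,10,\ldots\}$, or that $(g,s)=(2,4)$. There is a class $Q_s\in\HH_c^{4g-4}(\A_g,\V_s)$ with
$$\int_{\Mct_g}\Tor^*\langle z_s,Q_s\rangle\neq0\,.$$
\end{thm}

We assume $g\geq3$ until Section \ref{genus2}.

\subsection{Construction}
For any $s\geq0$, define
$$\overline Q_s=k_*(p^s\,u_h)+\frac14\,i_*(b_s\,u_h)\in\HH_c^{4g-4}(\Y_g,\jmath_*\V_s)\,.$$
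The supports are compact because $\Abar_1\times\A_h$ and $\X_h$ are proper over $\A_h$. The deck transformation of $i$ acts by $-1$ on $W$ and on $\zeta$, so it fixes $b_s$. Hence
$$i^*i_*(b_su_h)=-4\theta\,b_su_h\,.$$
By \eqref{cusp} and Lemma \ref{forms}(ii), $i^*\overline Q_s=0$. Therefore $\overline Q_s$ is the image of a class $Q_s\in\HH_c^{4g-4}(\A_g,\V_s)$, which we fix.

We will need the restriction of $b_s$ to $\A_1\times\X_{h-1}\to\X_h$. There $H=W'\oplus H'$, with $W'$ the plane of the elliptic factor and $\zeta\in H'$. Put $p'=p_{W'}$. Since $p_{H'}=-p-p'$, we have $\rho\,\theta^{h-2}=-(p+p')\theta^{h-1}/(h-1)$. Lemma \ref{delta}, applied in genus $h$, gives
\begin{equation}\label{brestrict}
b_s\big|_{\A_1\times\X_{h-1}}=[0]\,v_s\,,\qquad v_s=\frac2{2h+s}\Big(p^s+\frac s{2h-2}\,p^{s-1}(p+p')\Big)\,.
\end{equation}
For $s\geq1$, we have $m_{s-1}=m_s(2h+s-1)/(s+1)$. Lemma \ref{moments} then gives, for all $s\geq0$,
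\begin{equation}\label{vpair}
\langle p'^{\,s},v_s\rangle=\frac{2\,(-1)^sm_s}{(2h+s)(s+1)}\,.
\end{equation}

\subsection{The intersection with the product cycle}

\begin{prop}\label{formula}
We have $\langle z_s,Q_s\rangle\equiv c_{g,s}\,\nu_g\,\lambda_{g-1}\lambda_{g-2}\,u_g$, where
$$c_{g,s}=(-1)^h-(-1)^s\,m_s\,\nu_h\Big(1-\frac{12}{(2h+s)(s+1)}\Big)-\delta_{s,0}\,\nu_g\,.$$
\end{prop}

\begin{proof}
We pull $\overline Q_s$ back to $\mathcal P_{1,h}$ and contract with the flat section of the elliptic factor of $\mathcal P_{1,h}$. Two principally polarized elliptic factors either coincide or are orthogonal. The fiber product of $\mathcal P_{1,h}$ with $\Abar_1\times\A_h$ thus has two components. So does the fiber product with $\X_h$, according to which factor degenerates.

\vspace{4pt}
\noindent(a) \emph{Equal elliptic factors.} The component is $\Abar_1\times\A_h$, the excess bundle is $\mathbb E_1^\vee\boxtimes\mathbb E_h^\vee$, and the coefficient is $1$. Since $\lambda_h=0$ on $\A_h$ and $t^2=0$, the contribution is
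$$(-1)^h\,t\,\lambda_{h-1}u_h\,.$$

\noindent(b) \emph{Orthogonal elliptic factors.} The component is $\A_1\times\Abar_1\times\A_{h-1}$, whose first factor is the elliptic factor of $\mathcal P_{1,h}$. The excess class is $-t$, taken from the second factor. The class $u_h$ restricts to $u_1\otimes u_{h-1}$ on the other two factors. By Lemma \ref{moments}, the contribution is
$$-(-1)^sm_s\;u_1\otimes\varepsilon_h\,.$$

\noindent(c) \emph{The first factor degenerates.} The component is the zero section of $\X_h$. The form $b_s$ has positive degree in $d\zeta$, so the contribution is zero.

\vspace{4pt}
\noindent(d) \emph{The second factor degenerates.} The component is $\A_1\times\X_{h-1}$. By \eqref{brestrict}, \eqref{vpair}, and the second identity of \eqref{cusp} in genus $h$, the contribution is
$$\frac14\cdot\frac{2\,(-1)^sm_s}{(2h+s)(s+1)}\cdot24\;u_1\otimes\varepsilon_h\,.$$

By Proposition \ref{lambda} and (W2), $u_1\otimes\varepsilon_h\equiv\nu_h\,t\,\lambda_{h-1}u_h$ on $\mathcal P_{1,h}$. Moreover,
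$$k_*(t\,\lambda_{h-1}u_h)=\lambda_{g-2}\,\varepsilon_g\equiv\nu_g\,\lambda_{g-1}\lambda_{g-2}\,u_g\,.$$
Adding (a)--(d) and pushing forward proves the formula for $s\geq1$.

For $s=0$, we must also subtract $\nu_g\lambda_{g-1}\overline Q_0$. We have $i^*\lambda_{g-1}=\lambda_h=0$, and $k^*\lambda_{g-1}=t\lambda_{h-1}$ on $\Abar_1\times\A_h$. Hence $\lambda_{g-1}\overline Q_0=k_*(t\,\lambda_{h-1}u_h)$, which gives the last term of $c_{g,0}$.
\end{proof}

\begin{lem}\label{zeros}
For $g\geq3$, we have $c_{g,s}=0$ if and only if $g+s\in\{3,4,5,7\}$.
\end{lem}

\begin{proof}
The values of $\nu_2,\ldots,\nu_8$ are
$$10\,,\quad21\,,\quad20\,,\quad11\,,\quad\frac{2730}{691}\,,\quad1\,,\quad\frac{680}{3617}\,.$$
From there on the sequence decreases, by Euler's formula for $B_{2g}$.

First, $c_{g,0}=(-1)^h-\nu_h(1-6/h)-\nu_g$ vanishes for $g=3,4,5,7$ and is negative for $g=6,8$. For $g\geq9$, it differs from $(-1)^h$ by less than $2\nu_8<1$.

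For $s\geq1$, the equation $c_{g,s}=0$ reads
\begin{equation}\label{eq}
\binom{2h+s-1}{s}=(-1)^{h+s}\,\nu_h\Big(s+1-\frac{12}{2h+s}\Big)\,.
\end{equation}
If $h+s$ is odd, the right side is positive only for $(h,s)=(2,1)$, where both sides equal $4$. If $h+s$ is $4$ or $6$, the equation holds: for
$$(h,s)=(2,2),\ (3,1),\ (2,4),\ (3,3),\ (4,2),\ (5,1)\,,$$
both sides equal $10,6,35,56,36,10$ respectively.

For $h+s\geq8$, it suffices to show that $1/m_s=\binom{2h+s-1}s/(s+1)$ exceeds $\nu_h$. This quantity increases with $s$. For $h=2,\ldots,6$ and $s=8-h$, it equals $12,42,66,55,26$. For $h\geq7$ and $s=1$, it equals $h$. In each case it exceeds $\nu_h$, so \eqref{eq} fails.
\end{proof}

The zeros are exactly the pairs for which $\SL_2(\Z)$ has no nonzero cusp form of weight $2g+2s$. Modular forms were not used to derive $c_{g,s}$, so the eleven cancellations are a useful check on the constants.

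By \cite{FP}, $\int_{\Mbar_g}\lambda_g\lambda_{g-1}\lambda_{g-2}\neq0$. Proposition \ref{formula} and Lemma \ref{zeros} therefore prove Theorem \ref{detect} for $g\geq3$.

\subsection{Restriction to products}

\begin{prop}\label{products}
Let $g=g_1+g_2$ with $g_1,g_2\geq1$. There is a vector $w\in\V_s$, fixed by $\Sp_{2g_1}\times\Sp_{2g_2}$, for which
$$Q_s\big|_{\A_{g_1}\times\A_{g_2}}\equiv w\cdot(\lambda_{g_1-1}u_{g_1})\otimes(\lambda_{g_2-1}u_{g_2})\,.$$
\end{prop}

\begin{proof}
By (W3), we may compute with $\overline Q_s$ on $\mathcal P_{g_1,g_2}$. We list the components of the fiber products up to exchanging $g_1$ and $g_2$.

The first term of $\overline Q_s$ gives the component $\Abar_1\times\A_{g_1-1}\times\A_{g_2}$, with excess class $\pm t\lambda_{g_2-1}$. The second gives $\X_{g_1-1}\times\A_{g_2}$. On the latter, $b_s$ vanishes for degree reasons unless $g_2=1$, in which case \eqref{brestrict} applies. Using \eqref{cusp}, we find that every contribution is $\equiv$ to a class
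$$k_*(v\,t\,u_{g_1-1})\otimes\lambda_{g_2-1}u_{g_2}\,.$$
Here $k$ is the product map in genus $g_1$, and $v\in\V_s$ is a polynomial in $p$ and the symplectic form of the second factor.

If $g_1=1$, the class already has the required shape. If $g_1\geq2$, decompose $v$ under $\Sp_{2g_1}$. Its components are multiples of the vectors $p^j$ in copies of the genus $g_1$ representations $\V_j$. By Proposition \ref{lambda}, only the invariant component survives, and it has the required shape.
\end{proof}

\subsection{Genus $2$}\label{genus2}
Since $\Mct_2\cong\A_2$, Poincar\'e duality reduces the last case of Theorem \ref{detect} to showing $z_4\neq0$. We restrict $z_4$ to a neighborhood of the deepest cusp.

Let $U\cong\Z^3$ be the group of integral translations of the Siegel space. Inside the space of positive binary forms of determinant $1$, let $\mathcal T$ be the $\SL_2(\Z)$-tree dual to the Farey tessellation. For $R\gg0$, consider the period matrices
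$$\{\,Z=X+\sqrt{-1}\,RY\ :\ Y\in\mathcal T\,\}\,,$$
on which $\SL_2(\Z)\ltimes U$ acts. By reduction theory \cite{Kl}, the product locus meets this set only in the translates of $\{Z_{12}=0\}$. The intersection is transverse and lies over the midpoints of the edges. The two elliptic factors give the same coefficient $p^4$, by \eqref{perp}.

The restriction of $z_4$ therefore lies in the subspace $\HH^1(\SL_2(\Z),M)$, where $M=\HH^1(U,\V_4)$. Up to a nonzero scalar, it is represented by the equivariant $1$-cochain on $\mathcal T$ whose value on the edge through the identity matrix is the class $\mu\in M$ of the cocycle
$$\gamma_{11}\mapsto0\,,\qquad\gamma_{22}\mapsto0\,,\qquad\gamma_{12}\mapsto p^4\,.$$
Here, the $\gamma_{ab}$ are the standard generators of $U$.

We claim $\mu\neq0$. Grade $\V_4$ by the center of the Levi subgroup $\GL_2$, so that $U$ raises degrees. A vector fixed by $\gamma_{11}$ and $\gamma_{22}$ is a sum of highest weight vectors for $\SL_2\times\SL_2$, so it lies in degrees $\geq0$. Its image under $\gamma_{12}-1$ lies in positive degrees, whereas $p^4$ has degree $0$. This proves the claim.

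By Kostant's theorem \cite{Kos}, $M\cong\operatorname{Sym}^{10}\Q^2$. The diagonal torus of the Levi subgroup $\SL_2$ fixes $p^4$ and $\log\gamma_{12}$, and rescales $\log\gamma_{11}$ and $\log\gamma_{22}$. Hence it fixes $\mu$, and $\mu$ is a nonzero multiple of $\mathsf x^5\mathsf y^5$.

Let $\sigma_2$ and $\sigma_3$ generate the stabilizers in $\operatorname{PSL}_2(\Z)$ of the edge and of one of its vertices. The coboundaries take the values $(1-\sigma_2)M^{\sigma_3}$ on the edge. The odd period polynomial of the discriminant,
$$r=4\mathsf x^9\mathsf y-25\mathsf x^7\mathsf y^3+42\mathsf x^5\mathsf y^5-25\mathsf x^3\mathsf y^7+4\mathsf x\mathsf y^9\,,$$
is killed by $1+\sigma_2$ and by $1+\sigma_3+\sigma_3^2$, see \cite{KZ}. The invariant pairing with $r$ thus annihilates the coboundaries. It does not annihilate $\mu$, since the middle coefficient of $r$ is nonzero. Hence $z_4\neq0$, and the proof of Theorem \ref{detect} is complete. \qed

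\section{Abel-Jacobi pullbacks}\label{sec:aj}

\subsection{Overview}
We first find which summands of \eqref{decomp} are visible on the $n$-fold product of a curve. We then pair these summands with the classes of Section \ref{sec:detect}.

\subsection{The fibers}
Let $C$ be a nonsingular curve of genus $g$, and let $V=\HH^1(C)$.

\begin{lem}\label{fiber}
If $\sA$ has rank $s$ and $j\leq d(\sA)$, then $\aj_\sA^*\circ\varphi_j:\V_j\to\HH^{2s}(C^n)$ is nonzero.
\end{lem}

\begin{proof}
Let $e_I$ be the product of the pullbacks of $e$ from the factors in $I$, and define $f_J$ likewise. Then
$$\aj_\sA^*\varphi(p^s)=\pm\sum_{I,J}\sA_I\sA_J\,e_If_J\,.$$
Choose bases $I_0,J_0$ with $|I_0\smallsetminus J_0|=d=d(\sA)$. Project to the K\"unneth summand with $\HH^2$ on $I_0\cap J_0$, with $\HH^1$ on the symmetric difference, and with $\HH^0$ elsewhere. This summand is $V^{\otimes2d}$.

The surviving monomials are linearly independent, so we obtain a nonzero $\Sp(W)$-invariant tensor in $W^{\otimes2d}$. Such a tensor is a highest weight vector of shape $(d,d)$ for $\GL(V)$, and corresponds to $p^d$ in a copy of $P_d$. Since $p^d$ generates $P_d$ under $\Sp(V)$, the image of $P_s$ contains $\V_j$ for every $j\leq d$. As $\V_j$ occurs only once in $P_s$, the lemma follows.
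\end{proof}

\subsection{Proof of Theorem \ref{general}}
Take $j=6-g$ if $g\leq6$, take $j=1$ if $g=7$, and take $j=0$ if $g\geq8$. Then $j\leq d(\sA)$, and Theorem \ref{detect} applies to $(g,j)$. The argument works for any $j$ with these two properties.

Let $a:\Mct_{g,n}\to\X_g^n$ be the Abel-Jacobi map defined by the line bundles $\omega_C^{-1}((2g-2)p_i)$, see \cite{Hain}. On a nonsingular fiber, $a^*:\wedge^*(V\otimes\Q^n)\to\HH^*(C^n)$ is surjective. For an equivariant map $\tau:\V_j\to\wedge^{2n-2s}(V\otimes\Q^n)$, define
$$\Phi_\tau=a^*\tau(Q_j)\in\HH_c^*(\Mct_{g,n})\,.$$

Cup product followed by the trace map of $\Mct_{g,n}\to\Mct_g$ gives morphisms of local systems $B_l:\V_l\otimes\V_j\to\Q$ on $\Mct_g$. They are determined by one nonsingular fiber:
$$B_l(v,v')=\int_{C^n}\aj_\sA^*\varphi_l(v)\cdot a^*\tau(v')\,.$$
By Schur's lemma, $B_l=0$ for $l\neq j$, and $B_j=B(\tau)\langle\ ,\ \rangle$ for a scalar $B(\tau)$. By \eqref{decomp},
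\begin{equation}\label{final}
\int_{\Mct_{g,n}}\Delta_{g,\sA}\cdot\Phi_\tau=B(\tau)\int_{\Mct_g}\Tor^*\langle z_j,Q_j\rangle\,.
\end{equation}
Lemma \ref{fiber}, Poincar\'e duality on $C^n$, and semisimplicity allow us to choose $\tau$ with $B(\tau)\neq0$. Then \eqref{final} is nonzero, which proves (i).

For (ii), pull $\Phi_\tau$ back along a gluing map $\xi$ with $g_1,g_2\geq1$, and apply Proposition \ref{products}. The vector $\tau(w)$ is fixed by $\Sp_{2g_1}\times\Sp_{2g_2}$. By invariant theory, it is a polynomial in the theta and Poincar\'e classes of the two factors. These have tautological Abel-Jacobi pullbacks \cite{Hain}. Hence
$$\xi^*\Phi_\tau\equiv\gamma\cdot(\Tor^*u_{g_1}\otimes\Tor^*u_{g_2})\,,\qquad\gamma\in\R^*(\Mct_{g_1,n_1+1})\otimes\R^*(\Mct_{g_2,n_2+1})\,.$$
The integral of a tautological class against $\xi^*\Phi_\tau$ is therefore a sum of products of $\lambda_{g_1}$-pairings and $\lambda_{g_2}$-pairings. It vanishes on $\K_{g_1,n_1+1}\otimes\R^*(\Mct_{g_2,n_2+1})$. So $\Phi_\tau$ pairs trivially with $\K^{\mathrm{gl}}_{g,n}$, but not with $\Delta_{g,\sA}$. \qed

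\subsection{Proof of Theorem \ref{main}}
Membership in the kernel is Theorem \ref{member}. Non-vanishing is Theorem \ref{general} with $d(\sA)=s$. If $g+s\leq5$, then $\K_{g,2s}=0$ by \cite{CLS}, so $\Delta_{g,s}=0$. Finally, $\Delta_{7,0}=0$ was shown in \cite{COP}. \qed

\subsection{Proof of Corollary \ref{corollary}}
If $[\PR_{g,s}]$ is tautological, then $D_{g,s}=0$, and hence $\Delta_{g,s}=0$. This proves (i).

For (ii), take $n=2s$ and $j=s$. By Weyl's construction, the space $L$ of equivariant maps
$$\tau:\V_s\to V^{\otimes2s}\subset\wedge^{2s}(V\otimes\Q^{2s})$$
is an irreducible $S_{2s}$-representation. Its shape is the transpose $(2^s)$ of $(s,s)$, because $V$ has odd degree. Pairing with the classes $\Phi_\tau$ defines an $S_{2s}$-equivariant map from the codimension $g-1+s$ part of $\K_{g,2s}$ to $L^\vee\cong L$. By \eqref{final} and the proof of Lemma \ref{fiber}, the map is nonzero on $\Delta_{g,s}$. It is therefore surjective. \qed

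\begin{thebibliography}{99}

\bibitem{CDF} S. Canning, L. Drakengren, J. Feusi, D. Holmes, A. Iribar L\'opez, D. Nesterov, D. Oprea, R. Pandharipande, J. Schmitt, and Z. Sun, \emph{Torelli loci, product cycles, and the homomorphism conjecture for $\A_g$}, arXiv:2601.04353.

\bibitem{CLS} S. Canning, H. Larson, and J. Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

\bibitem{CMOP} S. Canning, S. Molcho, D. Oprea, and R. Pandharipande, \emph{Tautological projection for cycles on the moduli space of abelian varieties}, arXiv:2401.15768.

\bibitem{COP} S. Canning, D. Oprea, and R. Pandharipande, \emph{Tautological and non-tautological cycles on the moduli space of abelian varieties}, arXiv:2408.08718.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

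\bibitem{EvdG} T. Ekedahl and G. van der Geer, \emph{Cycles representing the top Chern class of the Hodge bundle on the moduli space of abelian varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov-Witten theory}, Invent. Math. \textbf{139} (2000).

\bibitem{GGI} L. Garc\'ia, F. Greer, and A. Iribar L\'opez, \emph{Symplectic Noether-Lefschetz modularity}, arXiv:2611.37860.

\bibitem{Hain} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, Vol. I, International Press, 2013.

\bibitem{IL} A. Iribar L\'opez, \emph{Noether-Lefschetz cycles on the moduli space of abelian varieties}, arXiv:2411.09910.

\bibitem{Kl} H. Klingen, \emph{Introductory lectures on Siegel modular forms}, Cambridge University Press, 1990.

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, Modular forms (Durham, 1983), Horwood, 1984.

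\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel-Weil theorem}, Ann. of Math. \textbf{74} (1961).

\bibitem{Mum} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular variety}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem{Pet} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. \textbf{152} (2016).

\bibitem{Pix} A. Pixton, \emph{The tautological ring of $\mathcal M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\end{thebibliography}
\end{document}
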